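\documentclass[11pt]{amsart}
\usepackage{latexsym,enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A weighted isoperimetric inequality via two symmetrizations]
{A weighted isoperimetric inequality in the half-space \\ via two symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short and elementary proof of a theorem of Brock,
Chiacchio and Mercaldo: half-balls centered at the origin are isoperimetric in
$\R^N_+=\{x_N>0\}$ for the measure $d\mu=x_N^k\exp(c|x|^2)\,dx$, with
$k,c\geq0$. The proof compares two one-dimensional symmetrizations, one along
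horizontal lines and one along vertical half-circles. It treats all values of
$k$ and $c$ together, and it needs no regularity theory, no Euler equation and
no induction on the dimension.
\bigskip

\noindent \textsl{Key words:} relative isoperimetric inequalities, weighted
perimeter, Steiner symmetrization, circular symmetrization, parallel sets.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a weighted isoperimetric problem in the half-space
$\R^N_+=\{x\in\R^N:\,x_N>0\}$. Given real numbers $k,c\geq0$, let
\begin{equation}\label{mu}
d\mu=\phi(x)\,dx,\qquad \phi(x)=x_N^k\exp(c|x|^2),\qquad x\in\R^N_+ .
\end{equation}
The $\mu$-perimeter of a measurable set $M\subset\R^N_+$, relative to $\R^N_+$, is
\begin{equation}\label{per}
P_\mu(M)=\sup\left\{\int_M\dv(\phi\,\mathbf v)\,dx:\
\mathbf v\in C^1_0(\R^N_+,\R^N),\ |\mathbf v|\leq1\right\}.
\end{equation}
For smooth $M$ it equals the integral of $\phi$ over $\partial M\cap\R^N_+$. We
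write $B_r$ for the open ball of radius $r$ about the origin, and
$B_r^+=B_r\cap\R^N_+$. Our purpose is to give a simple proof of the main result
of Brock, Chiacchio and Mercaldo \cite[Theorem 1.1]{BCM}.

\begin{theorem}\label{main}
{\sl Let $k,c\geq0$, and let $M\subset\R^N_+$ be measurable with
$\mu(M)<+\infty$. Then
$$
P_\mu(M)\geq P_\mu(M^\bigstar),
$$
where $M^\bigstar$ is the half-ball $B_r^+$ with $\mu(B_r^+)=\mu(M)$.}
\end{theorem}

We obtain it from an inequality for parallel sets. Let $H$ be the closure of
$\R^N_+$, and for $K\subset H$ and $h>0$ put
$K^h=\{x\in H:\,\dist(x,K)<h\}$.

\begin{theorem}\label{parallel}
{\sl Let $K\subset H$ be compact, with $\mu(K)=\mu(B_r^+)$ for some $r>0$. Then
$$
\mu(K^h)\geq\mu(B^+_{r+h})\qquad\forall h>0.
$$}
\end{theorem}

Several special cases of Theorem \ref{main} have proofs of their own. The case
$N=2$, $c=0$ is due to Maderna and Salsa \cite{MS}, and the case $c=0$ in any
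dimension is covered by the ABP method of Cabr\'e, Ros-Oton and Serra
\cite{CR}, \cite{CRS}. When $k$ is an integer, the theorem follows from
Borell's inequality for $\exp(c|x|^2)\,dx$ in $\R^{N+k}$ (see \cite{Borell},
\cite{RCBM}, \cite{BMP}, and the introduction of \cite{CRS}). For $c>0$ and
non-integer $k$ the only proof we know is that of \cite{BCM}. It first treats
the half-plane, through a priori estimates, existence and regularity of a
minimizer, an analysis of the Euler equation near the line $\{x_2=0\}$, and the
second variation. It then proceeds by induction on $N$. The extension to
orthants in \cite{BCM2} is deduced from that result, and recent applications
can be found in \cite{BS}.

The present proof rests on one observation. Fix a unit vector $e$ orthogonal to
$e_N$. On lines parallel to $e$ the density is a multiple of the log-convex
function $\exp(ct^2)$, and \emph{centered} intervals are isoperimetric. On the
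half-circles which turn from the direction $e$ through $e_N$ to $-e$, the
density is a multiple of the log-concave function $\sin^kt$, and arcs
\emph{starting at one end} are isoperimetric. The first symmetrization makes a
set symmetric about $e^\perp$, while the second pushes it to one side. An arc
which starts at one end and is symmetric must be trivial or the whole
half-circle. This forces a suitable extremal set to be radial.

The separate tools are known. Steiner symmetrization for $\exp(c|x|^2)\,dx$ is
the basis of \cite{Borell}, \cite{RCBM} and \cite{BMP}, and it is also used in
\cite{BCM}. The one-dimensional inequalities can be found in \cite{BMP} for
log-convex densities and in Bobkov \cite{Bob} for log-concave ones. The passage
from slices to parallel sets is classical \cite{BZ}; Morgan, Howe and Harman
\cite{MHH} carry it out for warped products with density, and circular
symmetrization for radial densities appears in \cite{KZ}. Selecting an extremal
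element of a compact family is a standard device (compare \cite{BT},
\cite{FLM}), and playing two operations against each other recalls the
competing symmetries of Carlen and Loss \cite{CL}. What we add is the
combination of the two symmetrizations for the measure \eqref{mu}. It can be
viewed as a global counterpart of the last step of the planar proof in
\cite{BCM}, where the log-concavity of $\sin^k$ gives the sign of a second
variation.

Section 2 introduces the two symmetrizations, and Section 3 contains the proofs
of Theorems \ref{parallel} and \ref{main}. All the tools just listed are proved
in the form in which we need them. Apart from basic real analysis, we quote
only Blaschke's selection theorem.

\begin{remark}\rm
In \eqref{per} the part of $\partial M$ on $\{x_N=0\}$ is not counted, as in
the restatement of Theorem \ref{main} in \cite[Theorem A]{BCM2}. For $k=0$ this
convention is necessary. For $k>0$, admitting all test fields in
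$C^1_0(\R^N,\R^N)$ cannot decrease $P_\mu(M)$ and does not change
$P_\mu(M^\bigstar)$, so that version of the theorem follows as well.
\end{remark}

\section{Two weighted symmetrizations}

\subsection{The problem on a line and on a half-circle}

We consider a measure $d\nu=w(t)\,dt$ on an interval $T$, in the two cases
$$
{\rm(S)}\quad T=\R,\ \ w(t)=\exp(ct^2);\qquad\qquad
{\rm(C)}\quad T=[0,\pi],\ \ w(t)=\sin^kt .
$$
For $a\geq0$ let $T(a)=\{t\in T:\,|t|\leq a\}$. This is a centered interval in
case (S) and an initial interval in case (C). If $A\subset T$ is compact and
nonempty, let $a(A)$ be the least $a\geq0$ with $\nu(T(a))=\nu(A)$, and let
$A_s=\{t\in T:\,\dist(t,A)\leq s\}$.

\begin{lemma}\label{oned}
{\sl In both cases, $\nu(A_s)\geq\nu\big(T(a(A)+s)\big)$ for every $s\geq0$.}
\end{lemma}

\noindent{\sl Proof: }
{\sl Step 1: Finite unions of intervals.}
Suppose that $A\neq T$ is a finite union of disjoint nondegenerate compact
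intervals. Let $t_1,\dots,t_n$ be those endpoints which lie in the interior of
$T$, and put $p(A)=\sum_jw(t_j)$. We claim that
\begin{equation}\label{p}
p(A)\geq p(T(a)),\qquad\mbox{where } a=a(A).
\end{equation}
Set $\Psi(t)=\int_0^tw(\tau)\,d\tau$ and $J=w\circ\Psi^{-1}$, so that
$J'(\Psi(t))=w'(t)/w(t)$.

In case (S) we have $w'/w=2ct$. Hence $J$ is even and convex, and it is
nondecreasing on $[0,+\infty)$. With $\alpha=\min A$ and $\beta=\max A$ we have
$\Psi(\beta)-\Psi(\alpha)\geq\nu(A)=2\Psi(a)$, and therefore
$$
p(A)\geq J(\Psi(\beta))+J(-\Psi(\alpha))
\geq2J\Big(\frac{\Psi(\beta)-\Psi(\alpha)}2\Big)\geq2J(\Psi(a))=p(T(a)).
$$

In case (C) we have $w'/w=k\cot t$. Hence $J$ is positive and concave on
$(0,\ell)$, where $\ell=\Psi(\pi)$, and $J(\ell-v)=J(v)$. It follows that on
$(0,\ell/2]$ the function $J(v)$ is nondecreasing and $J(v)/v$ is
nonincreasing. Writing $d(v)=\dist(v,\ell\mathbb Z)$, we get
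$$
J(v)\geq J(v_0)\min\{1,\,d(v)/d(v_0)\}\qquad\forall v,v_0\in(0,\ell).
$$
Take $v_0=\nu(A)=\Psi(a)$ and $v_j=\Psi(t_j)$. Then $v_0\equiv\sum_j\pm v_j$
modulo $\ell$, so that $d(v_0)\leq\sum_jd(v_j)$. Summing over $j$ gives
$p(A)=\sum_jJ(v_j)\geq J(v_0)=p(T(a))$.

\smallskip\noindent
{\sl Step 2: Compact sets.}
We may assume that $A_s\neq T$. For $0<\sigma<s$ the set $A_\sigma$ is of the
kind considered in Step 1, and the right derivative of
$\sigma\mapsto\nu(A_\sigma)$ is $p(A_\sigma)$. Since
$\frac{d}{da}\nu(T(a))=p(T(a))$, inequality \eqref{p} says that the
nondecreasing function $\sigma\mapsto a(A_\sigma)$ has right derivative at
least $1$ on $(0,s)$. Hence $a(A_s)\geq a(A)+s$.
$\hfill\Box$

\subsection{Symmetrization in the half-space}

Let $N\geq2$, and let $e$ be a unit vector orthogonal to $e_N$. We write the
points of $H$ as $x=\gamma(b,t)$, with $t\in T$, in two ways:
\begin{itemize}
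\item[(S)] $\gamma(b,t)=b+te$, where $b\in H\cap e^\perp$;
\item[(C)] $\gamma(b,t)=z+\rho\,(e\cos t+e_N\sin t)$, where $b=(z,\rho)$,
$z\in\{e,e_N\}^\perp$ and $\rho\geq0$.
\end{itemize}
The slices of a set $E\subset H$ are $E(b)=\{t\in T:\,\gamma(b,t)\in E\}$. Both
systems of coordinates have the following two properties.
\begin{itemize}
\item[(i)] The measure $\mu$ is a product, $d\mu=d\lambda(b)\,d\nu(t)$. Here
$d\lambda=\phi(b)\,db$ in case (S), and
$d\lambda=\rho^{k+1}\exp(c|z|^2+c\rho^2)\,dz\,d\rho$ in case (C).
\item[(ii)] For fixed $b,b'$, the distance $|\gamma(b,t)-\gamma(b',t')|$ is a
nondecreasing function of $|t-t'|$. Indeed, its square equals, respectively,
$$
|b-b'|^2+|t-t'|^2\qquad\mbox{and}\qquad
|z-z'|^2+(\rho-\rho')^2+4\rho\rho'\sin^2\frac{t-t'}2 .
$$
\end{itemize}
For a nonempty compact set $E\subset H$ define
$$
E^\#=\{\gamma(b,t):\ E(b)\neq\emptyset,\ t\in T(a(E(b)))\}.
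$$
We denote this set by $S_eE$ in case (S) (Steiner symmetrization), and by
$C_eE$ in case (C) (circular symmetrization). We also put
$$
\Phi(E)=\int_E\exp(-|x|^2)\,d\mu .
$$

\begin{lemma}\label{sym}
{\sl Let $E\subset H\cap\overline{B_L}$ be compact and nonempty, and let $E^\#$
be $S_eE$ or $C_eE$. Then:
\begin{itemize}
\item[(a)] $E^\#$ is a compact subset of $H\cap\overline{B_L}$, and
$\mu(E^\#)=\mu(E)$;
\item[(b)] $\mu((E^\#)^h)\leq\mu(E^h)$ for every $h>0$;
\item[(c)] $\Phi(C_eE)=\Phi(E)$ and $\Phi(S_eE)\geq\Phi(E)$. The last
inequality is strict unless $S_eE=E$ up to a null set.
\end{itemize}}
\end{lemma}

\noindent{\sl Proof: }
(a) The set $\gamma^{-1}(E)$ is compact. Hence $\{b:\,E(b)\neq\emptyset\}$ is
compact, and on it $\nu(E(b))$, and with it $a(E(b))$, is upper semicontinuous
by Fatou's lemma. Thus $E^\#$ is the image under $\gamma$ of a compact set. It
lies in $\overline{B_L}$, because every nonempty slice of
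$H\cap\overline{B_L}$ has the form $T(a)$. By (i), the measure is preserved.

(b) Fix $b$, and let $t$ belong to the slice $(E^\#)^h(b)$. Then $\gamma(b,t)$
is at distance less than $h$ from some point $\gamma(b',t')$ with
$A:=E(b')\neq\emptyset$ and $|t'|\leq a(A)$. Put $s=|t-t'|$. Then
$|t|\leq a(A)+s$, and (ii) shows that $A_s\subset E^h(b)$. By Lemma \ref{oned},
$$
\nu(T(|t|))\leq\nu\big(T(a(A)+s)\big)\leq\nu(A_s)\leq\nu(E^h(b)).
$$
The nested intervals $T(|t|)$ obtained in this way cover $(E^\#)^h(b)$, so
$\nu((E^\#)^h(b))\leq\nu(E^h(b))$. Now integrate with respect to $\lambda$.

(c) In case (C), $|\gamma(b,t)|$ does not depend on $t$, which gives the
equality. In case (S), $|\gamma(b,t)|^2=|b|^2+t^2$. For a nonempty slice
$A=E(b)$ and $a=a(A)$ we have
$$
\int_{T(a)}e^{-t^2}d\nu-\int_Ae^{-t^2}d\nu
=\int_\R(\chi_{T(a)}-\chi_A)\,(e^{-t^2}-e^{-a^2})\,d\nu .
$$
The last integrand is nonnegative, and it is positive a.e.\ on the symmetric
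difference of $A$ and $T(a)$. It remains to multiply by $\exp(-|b|^2)$ and to
integrate with respect to $\lambda$.
$\hfill\Box$

\section{The isoperimetric problem in the half-space}

\subsection{Parallel sets. Proof of Theorem \ref{parallel}}

If $N=1$, then $\beta:=\max K\geq r$ and $K^h\supset K\cup(\beta,\beta+h)$, and
the assertion follows because $\phi$ is nondecreasing. So let $N\geq2$. Fix
$h>0$, and choose $L$ with $K\subset B_L$.

\smallskip\noindent
{\sl Step 1: An extremal set.}
Let $\mathcal F$ be the family of all compact sets
$E\subset H\cap\overline{B_L}$ such that
$$
\mu(E)\geq\mu(K)\qquad\mbox{and}\qquad\mu(E^h)\leq\mu(K^h).
$$
It contains $K$. Let $\{E_n\}\subset\mathcal F$ be a maximizing sequence for
$\Phi$. Blaschke's selection theorem \cite[Section 1.8]{Sch} states that a
uniformly bounded sequence of nonempty compact sets in $\R^N$ has a subsequence
converging, in the Hausdorff distance, to a nonempty compact set. So we may
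assume that $\dist(\cdot,E_n)\to\dist(\cdot,E)$ for a compact set
$E\subset H\cap\overline{B_L}$. Then, pointwise,
$$
\limsup_{n\to\infty}\chi_{E_n}\leq\chi_E\qquad\mbox{and}\qquad
\liminf_{n\to\infty}\chi_{(E_n)^h}\geq\chi_{E^h}.
$$
By Fatou's lemma, $E$ belongs to $\mathcal F$ and maximizes $\Phi$ there.

\smallskip\noindent
{\sl Step 2: $E$ is radial.}
Let $e$ be any unit vector orthogonal to $e_N$. By Lemma \ref{sym}, (a) and
(b), both $S_e$ and $C_e$ map $\mathcal F$ into itself. Hence, by (c),
\begin{equation}\label{fixed}
\mbox{every maximizer $F$ of $\Phi$ in $\mathcal F$ equals $S_eF$ up to a null set.}
\end{equation}
Also by (c), the set $C_eE$ is a maximizer. By \eqref{fixed} it is therefore
invariant, up to a null set, under the reflection in $e^\perp$. In the
coordinates (C) this reflection is $t\mapsto\pi-t$, and the nonempty slices of
$C_eE$ are intervals $[0,a]$. But $[0,a]$ and $[\pi-a,\pi]$ agree up to a null
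set only if $a=0$ or $a=\pi$. We conclude that, in the coordinates (C), almost
every slice of $E$ is either null or of full measure.

Let $\widehat E$ be the union of $E$ and its mirror image in $\{x_N=0\}$. We
have shown that $\widehat E$ is invariant, up to null sets, under the rotations
which act in the plane spanned by $e$ and $e_N$ and fix its orthogonal
complement. The support $Z$ of the measure $\chi_{\widehat E}\,dx$ is then
exactly invariant under these rotations, for every $e$. Any point $x$ is
carried to $|x|e_N$ by one of them, so $Z$ is a union of spheres about the
origin. Since $\widehat E$ is closed, it differs from $Z$ by a null set. Thus
there is a closed set $\mathcal R\subset[0,L]$ such that
$$
E=\{x\in H:\,|x|\in\mathcal R\}\qquad\mbox{up to a null set.}
$$

\noindent
{\sl Step 3: $E$ is a half-ball.}
Apply \eqref{fixed} to $E$ itself. For a.e.\ $b\in H\cap e^\perp$, the set
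$\{t\in\R:\,(|b|^2+t^2)^{1/2}\in\mathcal R\}$ is a centered interval up to a
null set. Equivalently, $\mathcal R\cap(|b|,+\infty)$ is, up to a null set, a
possibly empty interval with left endpoint $|b|$. Letting $|b|\to0$, we see
that $E=B_R^+$ up to a null set, for some $R$. We have $R\geq r$ because
$\mu(E)\geq\mu(K)$, and $E\supset B_R^+$ because $E$ is closed. Hence
$E^h\supset B^+_{r+h}$, and
$$
\mu(B^+_{r+h})\leq\mu(E^h)\leq\mu(K^h).
$$
This proves Theorem \ref{parallel}.
$\hfill\Box$

\subsection{Perimeter. Proof of Theorem \ref{main}}

What remains is a standard approximation; for Step 1 compare \cite{BH}. We may
assume that $\mu(M)>0$ and $P_\mu(M)<+\infty$. Let $V(r)=\mu(B_r^+)$. In polar
coordinates,
$$
V'(r)=P_\mu(B_r^+)=\kappa\,r^{N+k-1}\exp(cr^2)
$$
with a constant $\kappa>0$, so $V$ is convex. Put $I(m)=V'(V^{-1}(m))$ for
$m>0$, and $I(0)=0$. Then $P_\mu(M^\bigstar)=I(\mu(M))$, and Theorem
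\ref{parallel} gives
\begin{equation}\label{growth}
\mu(K^h)-\mu(K)\geq h\,I(\mu(K))
\qquad\mbox{for all compact $K\subset H$ and all $h>0$.}
\end{equation}

\noindent
{\sl Step 1: Smooth functions.}
Let $u\in C^1_0(\R^N)$ be nonnegative, and put
$K_t(u)=\{x\in H:\,u(x)\geq t\}$ for $t>0$. The function
$u_h(x)=\max_{|y-x|\leq h}u(y)$ is at least $t$ on $(K_t(u))^h$. By the
layer-cake formula and \eqref{growth},
$$
\int_H(u_h-u)\,d\mu=\int_0^\infty\big[\mu(K_t(u_h))-\mu(K_t(u))\big]\,dt
\geq h\int_0^1I\big(\mu(K_t(u))\big)\,dt .
$$
As $h\to0$, the quotients $(u_h-u)/h$ converge uniformly to $|\nabla u|$, and
their supports stay in a bounded set. Therefore
\begin{equation}\label{coarea}
\int_H|\nabla u|\,d\mu\geq\int_0^1I\big(\mu(K_t(u))\big)\,dt .
\end{equation}

\noindent
{\sl Step 2: Approximation of $M$.}
Fix $\eta\in C_0^\infty(B_1^+)$ with $\eta\geq0$ and $\int\eta\,d\xi=1$, and
define the smooth functions
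$$
f_\varepsilon(x)=\int\chi_M(x+\varepsilon\xi)\,\eta(\xi)\,d\xi,
\qquad x\in\R^N,\ \varepsilon>0.
$$
The kernel is one-sided, which takes care of the degeneracy of $\phi$ on
$\{x_N=0\}$. Namely, for every $L>0$,
$$
\phi(x)\leq e^{2cL\varepsilon}\phi(x+\varepsilon\xi)
\qquad\forall x\in B_L^+,\ \xi\in B_1^+ .
$$
Let $\mathbf v\in C_0^1(B_L^+,\R^N)$ with $|\mathbf v|\leq1$. For
$\xi\in B_1^+$, the field
$\mathbf v_\xi(y)=(\phi\mathbf v)(y-\varepsilon\xi)/\phi(y)$ belongs to
$C^1_0(\R^N_+,\R^N)$ and satisfies $|\mathbf v_\xi|\leq e^{2cL\varepsilon}$. By
\eqref{per},
$$
\int f_\varepsilon\dv(\phi\mathbf v)\,dx
=\int\eta(\xi)\int_M\dv(\phi\mathbf v_\xi)\,dy\,d\xi
\leq e^{2cL\varepsilon}P_\mu(M).
$$
Integrating by parts on the left and taking the supremum over $\mathbf v$, we
find that $\int_{B_L^+}|\nabla f_\varepsilon|\,d\mu\leq
e^{2cL\varepsilon}P_\mu(M)$.

Choose $\zeta_L\in C_0^1(B_L)$ with $0\leq\zeta_L\leq1$, $\zeta_L=1$ on
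$B_{L/2}$ and $|\nabla\zeta_L|\leq3/L$. Since $f_\varepsilon\to\chi_M$ in
$L^1(B_L^+,d\mu)$ as $\varepsilon\to0$, we obtain
$$
\limsup_{\varepsilon\to0}\int_H|\nabla(\zeta_Lf_\varepsilon)|\,d\mu
\leq P_\mu(M)+\frac3L\,\mu(M).
$$
Taking $L=n$ and $\varepsilon=\varepsilon_n$ small enough, we get nonnegative
functions $u_n=\zeta_nf_{\varepsilon_n}\in C^1_0(\R^N)$ with
\begin{equation}\label{approx}
u_n\to\chi_M\ \mbox{ in }L^1(H,d\mu),\qquad
\limsup_{n\to\infty}\int_H|\nabla u_n|\,d\mu\leq P_\mu(M).
\end{equation}

\noindent
{\sl Step 3: Conclusion.}
For $0<t<1$ we have $|u_n-\chi_M|\geq\min\{t,1-t\}$ on the symmetric difference
of $K_t(u_n)$ and $M$. Hence $\mu(K_t(u_n))\to\mu(M)$. As $I$ is continuous on
$(0,+\infty)$, it follows from \eqref{approx}, \eqref{coarea} and Fatou's lemma
that
$$
P_\mu(M)\geq\liminf_{n\to\infty}\int_0^1I\big(\mu(K_t(u_n))\big)\,dt
\geq I(\mu(M))=P_\mu(M^\bigstar).
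$$
This completes the proof of Theorem \ref{main}.
$\hfill\Box$

\end{document}
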